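\documentclass[letterpaper,10pt,oneside,reqno]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\usepackage{cleveref}
\usepackage{enumerate}
\usepackage[DIV=12]{typearea}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}
\title{The Coon amplitude is ghost-free in four and five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Coon amplitude is a $q$-deformation of the Veneziano amplitude. Numerical evidence has indicated that in four spacetime dimensions the residues at all its poles have nonnegative partial wave coefficients. For massless external particles this was known only when $q\le 2/3$. We prove it for every $0<q<1$, at every mass level and spin, in dimensions four and five. More generally, when the squared external mass satisfies $m^2\le0$, we show that in these dimensions the amplitude is ghost-free if and only if $m^2\ge 1-2/q$.

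We realize each residue as a member of the family of affine $q$-Krawtchouk polynomials. We then propagate positivity through this family along a lattice path on which steps of the three-term recurrence alternate with Darboux transformations.
\end{abstract}

\section{Introduction}
\label{sec:intro}

At a pole of a tree-level scattering amplitude, the residue is a polynomial in the cosine of the scattering angle. Unitarity requires this polynomial to expand in Gegenbauer polynomials with nonnegative coefficients, and a negative coefficient signals a state of negative norm, a \emph{ghost}. For an amplitude with infinitely many poles this is an infinite system of inequalities, indexed by the mass level and the spin. For the Veneziano amplitude \cite{Ven68} and its superstring counterpart the inequalities follow from the no-ghost theorem \cite{Bro72}, \cite{GT72}. Direct proofs were found recently, first in low dimensions \cite{AEHM22} and then up to the critical dimensions ten \cite{Man25} and twenty-six \cite{CY26}.

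In 1969 Coon \cite{Coo69} found a deformation of the Veneziano amplitude with a parameter $q$ and logarithmic Regge trajectories (see also \cite{CST73}). It has become a standard test case in the $S$-matrix bootstrap. No no-ghost theorem is available for it, and the direct proofs mentioned above rely on generating functions specific to $q=1$.

Figueroa and Tourkine \cite{FT22} proved that the Coon amplitude is ghost-free in every dimension when $q\le q_\infty(m^2)$, where $m$ is the external mass. In this range all roots of all residues are nonpositive. The threshold satisfies $q_\infty(0)=2/3$ and $q_\infty(-1)=2-\sqrt2$. For larger $q$ they computed the first fifty levels numerically and found no ghosts in four dimensions. Positivity on the leading Regge trajectory in four dimensions was established in \cite{CMM22}. The leading and subleading trajectories in all dimensions were treated in \cite{BDSV23}, where asymptotic regimes are also discussed. Further formulas and numerical evidence appear in \cite{GL22}, \cite{RW24}, and the Coon amplitude is named in \cite{CY26} as a next target for all-level methods. As far as we know, positivity at all levels and spins has not been proved in four dimensions for any $q$ between $q_\infty(m^2)$ and~$1$.

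Here we settle this question in dimensions four and five for all $0<q<1$ and all $m^2\le0$ (\Cref{thm:main}). This includes the two cases of main interest, $m^2=0$ and $m^2=-1$, which deform the massless and the bosonic open string amplitudes. The result is sharp in $m^2$: ghosts are absent exactly when $m^2\ge1-2/q$. It also covers the superstring-like form of the massless amplitude used in \cite{GL22}.

Our starting point is a classical principle of Askey \cite{Ask71} and Szwarc \cite{Szw92}, by which inequalities between the coefficients of two three-term recurrences imply nonnegativity of connection coefficients. For the Veneziano amplitude it applies immediately (\Cref{rmk:veneziano}). For the Coon amplitude the natural recurrence is that of the affine $q$-Krawtchouk polynomials, and it violates the required inequalities at high levels. We therefore do not keep the recurrence fixed. We follow it while its diagonal coefficient has the right sign, and when the sign fails we enlarge the lattice of orthogonality by one point. The enlargement is a Darboux transformation, and it produces positive terms which absorb the errors made in the last one or two steps (\Cref{lemma:darboux_steps}). The kinematics of the Coon amplitude supplies enough lattice points for this procedure to terminate. The proof is elementary and does not use a computer.

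We do not determine the critical dimension, and we do not treat the window $0<m^2\le1/3$, where the numerics of \cite{FT22} also find no ghosts in four dimensions (see \Cref{rmk:limits}). Our results concern the poles. Positivity along the branch cut of the amplitude is a separate question, studied in \cite{Jep23}.

\subsection*{Outline}

In \Cref{sec:coon} we recall the Coon amplitude, state the main theorem, and reduce it to a statement about $q$-Pochhammer symbols. In \Cref{sec:recurrences} we introduce a cone of pairs of polynomials and describe three moves which preserve it. In \Cref{sec:proof} we assemble these moves into a proof. The facts about Gegenbauer polynomials that we need are collected in \Cref{sec:gegenbauer}.

\section{Coon amplitude}
\label{sec:coon}

\subsection{Definition and residues}

Throughout the paper $0<q<1$, and we write
\begin{equation*}
\eps:=1-q,\qquad [n]:=\frac{1-q^n}{1-q}.
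\end{equation*}
Fix a real parameter $m^2\le 0$, and set $\sigma=1-\eps(s-m^2)$, $\tau=1-\eps(t-m^2)$. In the conventions of \cite{FT22}, the Coon amplitude is
\begin{equation*}
A_q(s,t)=(q-1)\,q^{\frac{\log\sigma}{\log q}\frac{\log\tau}{\log q}}
\prod_{i=0}^{\infty}\frac{(1-q^i/(\sigma\tau))(1-q^{i+1})}{(1-q^i/\sigma)(1-q^i/\tau)}.
\end{equation*}
It has simple poles at $s=m^2+[n]$, $n\ge0$, with residues
\begin{equation}\label{residue}
\RR_n=q^n\prod_{i=1}^{n}\frac{q^{-i}-\tau}{q^{-i}-1}.
\end{equation}
For $n\ge1$ we view $\RR_n$ as a polynomial in the cosine $x$ of the scattering angle, using
\begin{equation}\label{kinematics}
t=\tfrac12\bigl([n]-3m^2\bigr)(x-1).
\end{equation}

For $m^2=0$ there is a second form of the amplitude, which deforms the superstring factor $\Gamma(-s)\Gamma(-t)/\Gamma(1-s-t)$. By \cite[(4.13)]{GL22}, its residue at the massive pole $s=[n]$, $n\ge1$, is a positive multiple of
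\begin{equation}\label{residue_super}
\widetilde\RR_n=\prod_{i=1}^{n-1}(q^{-i}-\tau).
\end{equation}

\begin{definition}
Let $D>3$. A polynomial in $x$ is \emph{ghost-free in dimension $D$} if it is a linear combination, with nonnegative coefficients, of the Gegenbauer polynomials $C^{((D-3)/2)}_\ell(x)$, $\ell\ge0$. The amplitude $A_q$ is ghost-free if all the residues $\RR_n$ are.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $0<q<1$ and $3<D\le5$.
\begin{enumerate}[\bf1.\/]
\item For $m^2\le0$, the Coon amplitude is ghost-free in dimension $D$ if and only if $m^2\ge1-2/q$. In particular, it is ghost-free for all $-1\le m^2\le0$.
\item For $m^2=0$, all the residues $\widetilde\RR_n$, $n\ge1$, are ghost-free in dimension $D$.
\end{enumerate}
\end{theorem}

We deduce this from a statement which does not refer to amplitudes. Set $X=2x$, and let $U_i$ be the Chebyshev polynomials of the second kind in the variable $X$:
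\begin{equation}\label{chebyshev}
U_{-1}=0,\qquad U_0=1,\qquad U_{i+1}=XU_i-U_{i-1}.
\end{equation}
Denote by $\PP$ the set of linear combinations of $U_0,U_1,\ldots$ with nonnegative coefficients. This set is closed under sums and products, and its elements are ghost-free for $3<D\le5$ (see \Cref{sec:gegenbauer}).

\begin{theorem}\label{thm:pochhammer}
Let $n\in\mathbb{Z}_{\ge0}$, $h>0$ and $c\in\mathbb{R}$. Put $\mu:=q-c+2h$, and assume that
\begin{equation}\label{assumptions}
\mu\ge0,\qquad 2c\le 3q+\mu,\qquad c\le 1+\tfrac12q^2(1-q^n).
\end{equation}
Then $\displaystyle\prod_{i=0}^{n}\bigl(q^{-i}-c+hX\bigr)\in\PP$.
\end{theorem}

\begin{proof}[Proof of \Cref{thm:main} modulo \Cref{thm:pochhammer}]
The residue $\RR_1$ is a positive multiple of
\begin{equation*}
\tfrac12(1-3m^2)\,x+\tfrac12(m^2-1)+q^{-1},
\end{equation*}
so the condition $m^2\ge1-2/q$ is necessary. Assume that it holds. We have $\RR_0=\widetilde\RR_1=1$. For $n\ge1$, formula \eqref{kinematics} gives $q\tau=c-hX$, where
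\begin{equation*}
4h=q\eps\bigl([n]-3m^2\bigr),\qquad 2c=3q-q^{n+1}+\mu,\qquad \mu=q-c+2h=-q\eps m^2.
\end{equation*}
Thus $h>0$, and the first two conditions in \eqref{assumptions} hold.

By \eqref{residue}, $\RR_n$ is a positive multiple of $\prod_{i=0}^{n-1}(q^{-i}-c+hX)$. The third condition in \eqref{assumptions}, with $n$ replaced by $n-1$, reads $\mu\le\eps(2-q)$. This is exactly $m^2\ge1-2/q$.

Similarly, for $m^2=0$ and $n\ge2$, $\widetilde\RR_n$ is a positive multiple of $\prod_{i=0}^{n-2}(q^{-i}-c+hX)$. The third condition, with $n$ replaced by $n-2$, reads $q^n\le2-q$, which always holds.
\end{proof}

\begin{remark}\label{rmk:limits}
Some restriction on $D$ is necessary. By \cite[(4.15)]{GL22}, the spin zero coefficient of $\widetilde\RR_3$ is negative for $D=10$ and $q$ slightly less than $1$. Hence the largest integer $D$ for which the second part of \Cref{thm:main} holds for all $q$ lies between $5$ and $9$. The bound $D\le5$ in our proof comes from the use of Chebyshev polynomials, and the bound $m^2\le0$ comes from the condition $\mu\ge0$.
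\end{remark}

\section{Three-term recurrences and Darboux transformations}
\label{sec:recurrences}

\subsection{A cone and three moves}
\label{sub:cone}

We work with pairs of polynomials in $X$. Define
\begin{equation*}
e_i:=(U_i,U_{i-1}),\quad i\ge0,\qquad\qquad F(A,B):=(XA-B,\,A).
\end{equation*}
In particular, $e_0=(1,0)$ and $e_1=(X,1)$. Let $\KK$ be the set of finite sums $\sum_i A_ie_i$ with $A_i\in\PP$. Both components of an element of $\KK$ belong to $\PP$. The set $\KK$ is closed under addition and under multiplication by elements of $\PP$. Since $Fe_i=e_{i+1}$ by \eqref{chebyshev}, we also have $F\KK\subset\KK$.

Consider polynomials defined by
\begin{equation}\label{recurrence}
Q_{-1}=0,\qquad Q_0=1,\qquad Q_{k+1}=(X+b_k)Q_k-\alpha_kQ_{k-1},
\end{equation}
and set $S_k:=(Q_k,Q_{k-1})$. Note that $S_0=e_0\in\KK$. The first move is a simple instance of the comparison principle of \cite{Ask71}, \cite{Szw92}.

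\begin{lemma}\label{lemma:ordinary_step}
If $S_k\in\KK$, $b_k\ge0$ and $\alpha_k\le1$, then $S_{k+1}\in\KK$.
\end{lemma}
\begin{proof}
This follows from
\begin{equation}\label{ordinary_identity}
S_{k+1}=FS_k+\bigl(b_kQ_k+(1-\alpha_k)Q_{k-1}\bigr)e_0.\qedhere
\end{equation}
\end{proof}

\begin{remark}\label{rmk:veneziano}
At $q=1$ this lemma is enough. The superstring residue $(t+1)\cdots(t+n-1)$, with $t=n(x-1)/2$, is proportional to the polynomial $Q_{n-1}$ of the symmetric Krawtchouk recurrence, which has $b_k=0$ and $\alpha_k=4k(n-1-k)/n^2\le1$.
\end{remark}

The other two moves pass from one recurrence to another. Let $Q'_k$ be a second sequence of the form \eqref{recurrence}, with coefficients $b'_k,\alpha'_k$ and pairs $S'_k$. Assume that for some numbers $\Lambda_k\ge0$ we have
\begin{equation}\label{darboux_general}
Q'_k=Q_k+\Lambda_kQ_{k-1},\qquad b'_k=b_k+\Lambda_{k+1}-\Lambda_k,\qquad k\ge0.
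\end{equation}

\begin{lemma}\label{lemma:darboux_steps}
Let $S_j\in\KK$ and $0\le\alpha_j\le1$.
\begin{enumerate}[\bf1.\/]
\item If $b'_j\ge0$, then $S'_{j+1}\in\KK$.
\item If $b_j\le0\le b'_{j+1}$ and
\begin{equation}\label{two_step_conditions}
\Lambda_{j+1}(1-\alpha_j)\ge|b_j|,\qquad
1-\alpha_{j+1}\ge|b_j|\,(\Lambda_{j+1}+b'_{j+1}),
\end{equation}
then $S'_{j+2}\in\KK$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{recurrence} and \eqref{darboux_general}, for every $k\ge0$,
\begin{equation}\label{darboux_identity}
S'_{k+1}=FS_k+\Lambda_kS_k+\bigl(b'_kQ_k+(1-\alpha_k)Q_{k-1}\bigr)e_0.
\end{equation}
Taking $k=j$ proves the first claim.

For the second, set $V=(V_1,V_2):=FS_j+(1-\alpha_j)Q_{j-1}e_0\in\KK$. By \eqref{ordinary_identity},
\begin{equation*}
S_{j+1}=V-|b_j|Q_je_0,\qquad\text{and so}\qquad Q_{j+1}=V_1-|b_j|Q_j.
\end{equation*}
Substitute this into \eqref{darboux_identity} with $k=j+1$, and use $F(Q_je_0)=Q_je_1=FS_j+Q_{j-1}e_0$. We obtain
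\begin{align*}
S'_{j+2}={}&FV+\bigl(\Lambda_{j+1}-|b_j|\bigr)FS_j+b'_{j+1}V_1e_0
+\bigl(\Lambda_{j+1}(1-\alpha_j)-|b_j|\bigr)Q_{j-1}e_0\\
&+\bigl(1-\alpha_{j+1}-|b_j|(\Lambda_{j+1}+b'_{j+1})\bigr)Q_je_0.
\end{align*}
The first inequality in \eqref{two_step_conditions} implies $\Lambda_{j+1}\ge|b_j|$. Hence every term belongs to $\KK$.
\end{proof}

\subsection{Affine $q$-Krawtchouk polynomials}
\label{sub:krawtchouk}

Fix $0<p\le\frac12$. For $N,k\in\mathbb{Z}_{\ge0}$ introduce the coordinates
\begin{equation}\label{coordinates}
w=q^{k-N},\qquad y=pq^k,
\end{equation}
and define
\begin{equation}\label{coefficients}
\begin{aligned}
d_k&:=qy+w\bigl(1+p-(1+q)y\bigr), &\qquad a_k&:=\Bigl(\frac wq-1\Bigr)(1-y)\,w\,(p-y),\\
\lambda_k&:=\frac{w(p-y)(1-y)}{qy}, & \nu_k&:=y(w-q).
\end{aligned}
\end{equation}
We call $N$ the \emph{size} and $k$ the \emph{site}. We display the size as a superscript when necessary. When $N$ is fixed, a prime refers to the size $N+1$. Increasing $k$ by one replaces $(w,y)$ with $(qw,qy)$, and increasing $N$ by one replaces $(w,y)$ with $(w/q,y)$. We have $\lambda_k\ge0$ for all $k$, and $a_k,\nu_k\ge0$ for $k\le N+1$. Moreover, $a_0=\lambda_0=\nu_{N+1}=0$.

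Since $q^{-N-1}=pw/(qy)$, expanding \eqref{coefficients} gives
\begin{equation}\label{factorization}
\begin{aligned}
a_k&=\lambda_k\nu_k, &\qquad q^{-N-1}-d_k&=\lambda_{k+1}+\nu_k,\\
a'_{k+1}&=\lambda_{k+1}\nu_k, & q^{-N-1}-d'_k&=\lambda_k+\nu_k.
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{diagonal_increment}
d'_{k+1}-d_k=\nu_k-\nu_{k+1}=\eps y\bigl((1+q)w-q\bigr)>0,\qquad 0\le k\le N.
\end{equation}
We will also use the extreme values
\begin{equation}\label{extreme_values}
d^N_0=1+(q^{-N}-1)(1-pq),\qquad d^N_N=1+p(1-q^N).
\end{equation}

Given $c$ and $h>0$, let $Q^N_k$ and $S^N_k$ be defined by \eqref{recurrence} with
\begin{equation}\label{normalization}
b_k=\frac{d_k-c}{h},\qquad \alpha_k=\frac{a_k}{h^2}.
\end{equation}
Up to normalization, the $Q_k^N$ are the affine $q$-Krawtchouk polynomials \cite[Section 14.16]{KLS10} in the variable $z=c-hX$. The next lemma is a Darboux (Geronimus) transformation for this family, cf.~\cite{Zhe97}. We include the short proof.

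\begin{lemma}\label{lemma:krawtchouk}
The sequences $Q_k=Q_k^N$ and $Q'_k=Q_k^{N+1}$ satisfy \eqref{darboux_general} with $\Lambda_k=\lambda_k/h$. Moreover,
\begin{equation}\label{top_polynomial}
Q^N_{N+1}=h^{-N-1}\prod_{i=0}^{N}\bigl(q^{-i}-c+hX\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The relation between $b'_k$ and $b_k$ follows from \eqref{factorization}. The polynomials $P_k:=h^kQ_k$ satisfy $P_{k+1}=(d_k-z)P_k-a_kP_{k-1}$. Put $Y_k:=P_k+\lambda_kP_{k-1}$. By the first line of \eqref{factorization},
\begin{equation}\label{christoffel}
Y_{k+1}+\nu_kY_k=(q^{-N-1}-z)P_k.
\end{equation}
Add to this the same identity at the site $k-1$ multiplied by $\lambda_k$ (for $k=0$ there is nothing to add). The second line of \eqref{factorization} then gives $Y_{k+1}=(d'_k-z)Y_k-a'_kY_{k-1}$. As $Y_0=1$, we conclude that $Y_k=h^kQ'_k$.

For $k=N+1$, identity \eqref{christoffel} becomes $hQ^{N+1}_{N+2}=(q^{-N-1}-z)Q^N_{N+1}$. Since $hQ^0_1=1-z$, this proves \eqref{top_polynomial}.
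\end{proof}

\section{Proof of \Cref{thm:pochhammer}}
\label{sec:proof}

In this section $n$, $c$, $h$ and $\mu$ are as in \Cref{thm:pochhammer}. We often use that $2h=c-q+\mu\ge c-q$, and that $q^{-i}-c+hX\in\PP$ whenever $q^{-i}\ge c$.

\subsection{Small values of $c$}

\begin{lemma}\label{lemma:small_c}
\Cref{thm:pochhammer} holds if $c-1\le\eps/(2q)$. In particular, it holds if $q\le2/3$.
\end{lemma}
\begin{proof}
The second claim follows from the first, because $c-1\le q^2/2$, and $q^3\le\eps$ for $q\le2/3$.

If $c\le1$, then every factor belongs to $\PP$. Otherwise $n\ge1$. Set $u=c-1>0$ and $v=q^{-1}-c=\eps/q-u\ge u$. The factors with $i\ge2$ belong to $\PP$, and the first two multiply to
\begin{equation*}
(hX-u)(hX+v)=h^2U_2+h(v-u)U_1+(h^2-uv).
\end{equation*}
It remains to check that $uv\le h^2$, where $2h=u+\eps+\mu$.

If $q\ge2/3$, then $v\le\frac32\eps-u$, and $4(h^2-uv)\ge5u^2-4u\eps+\eps^2>0$. If $1/3\le q<2/3$, then $v\le3\eps-u$ and $\mu\ge2c-3q\ge2u$, so $4(h^2-uv)\ge13u^2-6u\eps+\eps^2>0$. If $q<1/3$, then $u\le q^2/2$ gives $4uv\le2q\eps\le\eps^2\le4h^2$.
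\end{proof}

For the rest of the section we assume that $q>2/3$ and $c-1>\eps/(2q)$. In particular,
\begin{equation}\label{h_lower_bound}
2h>\tfrac32\eps.
\end{equation}
We choose the parameter of the polynomials as
\begin{equation}\label{choice_of_p}
p=\begin{cases}
q/2,&\text{if $2/3<q\le10/11$};\\
q^2/2,&\text{if $10/11<q<1$}.
\end{cases}
\end{equation}

\subsection{Induction on the size}
\label{sub:induction}

Call a site $k\in\{0,\ldots,N\}$ \emph{good} for the size $N$ if $d^N_k\ge c$. Let $j_N$ be the first site which is not good, and set $j_N=N+1$ if all sites are good. Let $N_0$ be the smallest size for which the site $0$ is good. Since $c>1$, we have $N_0\ge1$, and $j_{N_0-1}=0$.

By \eqref{extreme_values}, the site $0$ is good for all $N\ge N_0$. For fixed $N$, the coefficient $d_k$ is a concave quadratic function of $q^k$. Therefore,
\begin{equation}\label{initial_segment}
\text{for $N\ge N_0$, the good sites are exactly $0,1,\ldots,j_N-1$.}
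\end{equation}
By \eqref{extreme_values}, \eqref{assumptions} and $q^2/2\le p\le1-pq$, we have $d^n_0\ge d^n_n\ge c$. Hence
\begin{equation}\label{termination}
N_0\le n\qquad\text{and}\qquad j_n=n+1.
\end{equation}

The induction relies on two estimates. In both of them we assume that $N\ge N_0-1$ and $j:=j_N\le N$.

\begin{lemma}\label{lemma:off_diagonal}
We have $a'_i\le h^2$ for all $j+2\le i\le N+1$.
\end{lemma}

\begin{lemma}\label{lemma:two_step}
Suppose that $a'_{j+1}>h^2$. Set $\beta:=c-d_j>0$ and $\eta:=d'_{j+1}-c$. Then $\eta>0$, and
\begin{align}
\lambda_{j+1}(h^2-a_j)&\ge\beta h^2,\label{first_inequality}\\
h^2-a_{j+1}&\ge\beta(\lambda_{j+1}+\eta).\label{second_inequality}
\end{align}
\end{lemma}

These lemmas are proved in \Cref{sub:off_diagonal_proof,sub:two_step_proof}.

\begin{proof}[Proof of \Cref{thm:pochhammer} modulo \Cref{lemma:off_diagonal,lemma:two_step}]
Consider the statement
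\begin{equation}\label{induction_statement}
S^N_{j_N}\in\KK,\qquad\text{and}\qquad a^N_{j_N}\le h^2\ \text{ if }\ j_N\le N.
\end{equation}
It holds for $N=N_0-1$, because $S_0=e_0$ and $a_0=0$. Suppose that it holds for some $N\ge N_0-1$ with $j=j_N\le N$. We show that it holds for $N+1$.

First, $j_{N+1}\ge j+1$. If $j=0$, this is because $N+1\ge N_0$. If $j\ge1$, then $d'_j>d_{j-1}\ge c$ by \eqref{diagonal_increment}, and we use \eqref{initial_segment}. Now there are two cases.
\begin{enumerate}[\bf({case} 1)\/]
\item Let $a'_{j+1}\le h^2$. Since $d'_j\ge c$, the first part of \Cref{lemma:darboux_steps} gives $S'_{j+1}\in\KK$. Set $k=j+1$.
\item Let $a'_{j+1}>h^2$. By \Cref{lemma:two_step}, $d'_{j+1}>c$, so $j_{N+1}\ge j+2$. In the normalization \eqref{normalization}, inequalities \eqref{first_inequality}--\eqref{second_inequality} are exactly \eqref{two_step_conditions}. The second part of \Cref{lemma:darboux_steps} gives $S'_{j+2}\in\KK$. Set $k=j+2$.
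\end{enumerate}
In both cases $S'_k\in\KK$ and $k\le j_{N+1}$. By \Cref{lemma:off_diagonal}, we also have $a'_i\le h^2$ for all $k\le i\le N+1$. Applying \Cref{lemma:ordinary_step} at the good sites $k,\ldots,j_{N+1}-1$, we obtain \eqref{induction_statement} for $N+1$.

By \eqref{termination}, the induction reaches a size $N$ with $N_0\le N\le n$ and $j_N=N+1$. Then $Q^N_{N+1}\in\PP$, so by \eqref{top_polynomial} the product of the factors with $i\le N$ belongs to $\PP$. Each remaining factor belongs to $\PP$ as well, because $q^{-i}>q^{-N}\ge d_0^N\ge c$ for $i>N$.
\end{proof}

\subsection{Proof of \Cref{lemma:off_diagonal}}
\label{sub:off_diagonal_proof}

Write $i=k+2$, where $j\le k\le N-1$. Let $(w,y)$ be the coordinates \eqref{coordinates} of the site $k$ for the size $N$. Thus $w>1$ and $0<y\le p$.

\medskip\noindent\textbf{Step 1} (Comparison with the diagonal).
We claim that
\begin{equation}\label{key_comparison}
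2\sqrt{a'_{k+2}}\le d_k-q.
\end{equation}
By \eqref{coefficients},
\begin{equation*}
a'_{k+2}=q\,w(w-1)(1-q^2y)(p-q^2y),\qquad
d_k-q=(\eps+p-y)\,w+q(1-y)(w-1).
\end{equation*}
Both summands in $d_k-q$ are nonnegative, so $(d_k-q)^2\ge4q\,w(w-1)(1-y)(\eps+p-y)$. Next,
\begin{equation*}
(1-y)(\eps+p-y)-(1-q^2y)(p-q^2y)=\eps\,G(y),
\end{equation*}
where
\begin{equation*}
G(y):=1-\bigl(2+q+p(1+q)\bigr)y+Cy^2,\qquad C:=(1+q)(1+q^2)\le4.
\end{equation*}
It suffices to show that $G\ge0$ on $[0,p]$. If $p=q^2/2$, this follows from
\begin{equation*}
G(y)=(1-2y)\bigl(1-\tfrac12Cy\bigr)+\tfrac12\eps y.
\end{equation*}
If $p=q/2$, then $G$ decreases on $[0,p]$, since $2Cp=q+q^2+q^3+q^4<2+q+p(1+q)$. Moreover,
\begin{equation*}
4G(p)=\eps\,(4-2q^2-2q^3-q^4)>0\qquad\text{for }q\le10/11.
\end{equation*}
This proves \eqref{key_comparison}.

If $d_k\le c$, then $d_k-q\le2h$, and the lemma follows. By \eqref{initial_segment}, the only remaining possibility is
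\begin{equation}\label{rising_case}
N=N_0-1,\qquad k\ge1,\qquad d_0<c<d_k.
\end{equation}

\medskip\noindent\textbf{Step 2} (A lower bound on the size).
Assume \eqref{rising_case}, and put $R=q^{-N}$. We have
\begin{equation*}
0<d_k-d_0=(1-q^k)\bigl(Rp(1+q)q^k-R(1-pq)-pq\bigr).
\end{equation*}
Since $q^k\le q$, this implies
\begin{equation}\label{size_lower_bound}
1-\frac1R>\frac1{pq}-1-q.
\end{equation}
Suppose that $p=q/2$. As $q\le10/11$, the right-hand side of \eqref{size_lower_bound} exceeds $1/2$, so $R>2$. On the other hand, $(R-1)(1-q^2/2)=d_0-1<c-1\le q^2/2$ gives $R<2$. This is a contradiction.

Therefore $p=q^2/2$ and $q>10/11$. Now \eqref{size_lower_bound} gives
\begin{equation}\label{size_lower_bound_2}
R-1>2(1-q^3)\ge4\eps.
\end{equation}

\medskip\noindent\textbf{Step 3} (A bound uniform in the site).
With $Z=q^{k+2}$ and $K=R/q^2$ we can write
\begin{equation*}
a'_{k+2}=\frac Rq\cdot(KZ-1)(1-Z)\cdot pZ(1-pZ)
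\le\frac Rq\cdot\frac{(K-1)^2}{4K}\cdot\frac14=\frac{(R-q^2)^2}{16r^2},\qquad r:=q^{3/2}.
\end{equation*}
Also, $2h\ge c-q>d_0-q=\eps+(R-1)(1-r^2/2)$. So it is enough to show that
\begin{equation*}
\frac{R-q^2}{2r}\le\eps+(R-1)\Bigl(1-\frac{r^2}2\Bigr).
\end{equation*}
This inequality is equivalent to
\begin{equation*}
\eps(1+q-2r)\le(R-1)(1-r)(r^2+r-1).
\end{equation*}
The left-hand side is at most $2\eps(1-r)$. Since $r>0.86$, we have $r^2+r-1>1/2$, and by \eqref{size_lower_bound_2} the right-hand side is at least $2\eps(1-r)$. This proves \Cref{lemma:off_diagonal}.\qed

\subsection{Proof of \Cref{lemma:two_step}}
\label{sub:two_step_proof}

Let $(w,y)$ be the coordinates of the site $j$ for the size $N$. Then either $w=1$ or $w\ge1/q$, and $0<y\le p$. The site $j+1$ for the size $N+1$ has coordinates $(w,qy)$. Write $a_j=fg$ and $a'_{j+1}=f'g'$, where
\begin{equation*}
f=\Bigl(\frac wq-1\Bigr)(1-y),\qquad g=w(p-y),\qquad
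f'=\Bigl(\frac wq-1\Bigr)(1-qy),\qquad g'=w(p-qy).
\end{equation*}
We use the notation
\begin{equation*}
\gamma:=\beta+\eta,\qquad \theta:=1-(1+q)y>0,\qquad \kappa:=\eps(q+pw-c)+q\mu.
\end{equation*}
By \eqref{diagonal_increment},
\begin{equation}\label{gamma_formula}
\gamma=\nu_j-\nu_{j+1}=\eps y\bigl(1+(1+q)(w-1)\bigr).
\end{equation}
From \eqref{coefficients} we get $q(f+g)=d_j-q-\eps pw$ and $q(f'+g')=d'_{j+1}-q-\eps pw$. Since $2h=c-q+\mu$, these identities take the form
\begin{equation}\label{sum_identities}
q(2h-f-g)=\kappa+\beta,\qquad q(2h-f'-g')=\kappa-\eta.
\end{equation}

\medskip\noindent\textbf{Step 1} (The sign of $\kappa$).
The condition $2c\le3q+\mu$ gives
\begin{equation}\label{kappa_lower_bound}
\kappa\ge\eps\Bigl(pw-\frac q2\Bigr)+\Bigl(q-\frac\eps2\Bigr)\mu\ge\eps\Bigl(pw-\frac q2\Bigr).
\end{equation}
So $\kappa\ge0$ unless $p=q^2/2$ and $w=1$. In that case $q>10/11$, which implies $8\eps<q^3$. If we had $\kappa<0$, then $2h\ge c-q>p$, and
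\begin{equation*}
4a'_{j+1}\le\frac{4\eps p}{q}<p^2<4h^2,
\end{equation*}
contrary to our assumption. Thus $\kappa\ge0$ in all cases.

\medskip\noindent\textbf{Step 2} (Bounds on $\eta$ and $\beta$).
Since $f'g'>h^2$, we have $f'+g'>2h$. By \eqref{sum_identities},
\begin{equation*}
\eta>\kappa\ge0,
\end{equation*}
which is the first claim of the lemma. Substituting $c=d_j+\beta$ and $d_j=(1+p)w-\gamma/\eps$ into the definition of $\kappa$, we find that $\eta-\kappa=\eps(w-q)-q\beta-q\mu$. Hence
\begin{equation}\label{beta_bound}
q\beta<\eps(w-q).
\end{equation}
Finally, $2h>d_j-q=(w-q)(p+\theta)+q(p-qy)$. Together with $y\le p\le q/2$, this gives
\begin{equation}\label{w_bound}
w-q<\frac{2h}{p+\theta},\qquad p+\theta\ge1-pq\ge1-\frac{q^2}2.
\end{equation}

\medskip\noindent\textbf{Step 3} (Proof of \eqref{first_inequality}).
By \eqref{sum_identities} and Step 1, $f+(g+\beta)\le2h$, and so $f(g+\beta)\le h^2$. We also have $\nu_j=qyf/(1-y)\le f$. Therefore $h^2-a_j\ge\beta\nu_j$, and by \eqref{factorization},
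\begin{equation*}
\lambda_{j+1}(h^2-a_j)\ge\beta\lambda_{j+1}\nu_j=\beta a'_{j+1}\ge\beta h^2.
\end{equation*}

\medskip\noindent\textbf{Step 4} (A reduction for \eqref{second_inequality}).
Put $\rho=(1-qy)/(qy)$. Then $\lambda_{j+1}=\rho g'$ and $f'=\rho\nu_j$. By \eqref{factorization} and \eqref{gamma_formula},
\begin{equation*}
a_{j+1}+\beta\lambda_{j+1}=\lambda_{j+1}(\nu_{j+1}+\beta)=\lambda_{j+1}(\nu_j-\eta)=g'(f'-\rho\eta).
\end{equation*}
The factors $g'$ and $f'-\rho\eta=\rho(\nu_{j+1}+\beta)$ are positive. Write their sum as $2h-\delta$, so that $\delta<2h$. By \eqref{sum_identities} and $q\rho-1=\theta/y$,
\begin{equation}\label{delta_formula}
q\delta=\kappa+\frac{\eta\theta}{y}\ge\eta\,\omega,\qquad\text{where}\quad
\omega:=\frac\kappa\gamma+\frac\theta y.
\end{equation}
Here we used $\kappa\ge0$ and $\eta<\gamma$. The product of the two factors is at most $(h-\delta/2)^2$. Thus \eqref{second_inequality} will follow from
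\begin{equation}\label{delta_goal}
\delta\Bigl(h-\frac\delta4\Bigr)\ge\beta\eta.
\end{equation}

\medskip\noindent\textbf{Step 5} (A lower bound on $\delta$).
We claim that
\begin{equation}\label{omega_goal}
\omega\ge\frac{10\,q\beta}{9h}.
\end{equation}
By \eqref{beta_bound} and \eqref{w_bound}, a sufficient condition is $\omega(p+\theta)\ge\frac{20}9\eps$. There are three cases.
\begin{enumerate}[$\star$]
\item Let $y\le q^2/2$. This covers $p=q^2/2$, and also $j\ge1$. Then
\begin{equation*}
\omega\ge\frac\theta y\ge\frac2{q^2}-1-q=\frac{\eps(2+2q+q^2)}{q^2}\ge5\eps.
\end{equation*}
Since $p+\theta\ge1/2$, the sufficient condition holds.
\item Let $y=p=q/2$ and $w=1$. Since $q\le10/11$, we have $\theta/y=\eps(2+q)/q\ge\frac{16}5\eps$. By \eqref{beta_bound} and \eqref{h_lower_bound}, $q\beta<\eps^2<\frac43\eps h$. This gives \eqref{omega_goal} directly.
\item Let $y=p=q/2$ and $w\ge1/q$. Again $\theta/y\ge\frac{16}5\eps$. By \eqref{kappa_lower_bound} and \eqref{gamma_formula},
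\begin{equation*}
\frac\kappa\gamma\ge\frac{w-1}{2w-1}\ge\frac{\eps}{2-q}\ge\frac34\eps.
\end{equation*}
Moreover, $p+\theta=1-q^2/2\ge\frac{71}{121}$. Hence $\omega(p+\theta)\ge\frac{79}{20}\cdot\frac{71}{121}\,\eps>\frac{20}9\eps$.
\end{enumerate}
This proves \eqref{omega_goal}. By \eqref{delta_formula}, we conclude that
\begin{equation*}
\delta\ge\delta_0:=\frac{10\,\beta\eta}{9h}.
\end{equation*}

\medskip\noindent\textbf{Step 6} (Conclusion).
By \eqref{gamma_formula}, \eqref{h_lower_bound}, \eqref{w_bound} and $y\le q/2$,
\begin{equation*}
\gamma<\frac23h+\frac{2q(1-q^2)}{2-q^2}\,h\le\frac76h.
\end{equation*}
The last inequality is equivalent to $4q^3-q^2-4q+2\ge0$. This cubic is positive at $q=2/3$ and increases for $q\ge2/3$. Since $\beta\eta\le\gamma^2/4$, we get $\delta_0<\frac25h$. The left-hand side of \eqref{delta_goal} is an increasing function of $\delta\in[0,2h]$, so
\begin{equation*}
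\delta\Bigl(h-\frac\delta4\Bigr)\ge\delta_0\Bigl(h-\frac{\delta_0}4\Bigr)\ge\frac9{10}h\,\delta_0=\beta\eta.
\end{equation*}
This establishes \eqref{delta_goal}. The proof of \Cref{lemma:two_step} is complete, and with it the proofs of \Cref{thm:pochhammer,thm:main}.\qed

\appendix

\section{Gegenbauer polynomials}
\label{sec:gegenbauer}

For $\xi>0$ the Gegenbauer polynomials are defined by
\begin{equation*}
(1-2xr+r^2)^{-\xi}=\sum_{\ell=0}^{\infty}C^{(\xi)}_\ell(x)\,r^\ell.
\end{equation*}
The value $\xi=1/2$ corresponds to $D=4$ and gives the Legendre polynomials. The value $\xi=1$ corresponds to $D=5$, and $C^{(1)}_\ell(x)$ is the polynomial $U_\ell$ of \eqref{chebyshev} with $X=2x$. We use two classical facts.

The first is the Clebsch--Gordan rule
\begin{equation*}
U_iU_k=U_{i+k}+U_{i+k-2}+\cdots+U_{|i-k|},
\end{equation*}
which shows that $\PP$ is closed under multiplication.

The second is Gegenbauer's connection formula \cite[Section 7.1]{AAR99}:
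\begin{equation*}
C^{(1)}_\ell(x)=\sum_{k=0}^{\lfloor\ell/2\rfloor}
\frac{(1-\xi)_k\,(\ell-k)!\,(\ell-2k+\xi)}{\xi\,k!\,(\xi+1)_{\ell-k}}\,C^{(\xi)}_{\ell-2k}(x),
\end{equation*}
where $(a)_k=a(a+1)\cdots(a+k-1)$. For $0<\xi\le1$ all the coefficients are nonnegative. Hence every element of $\PP$ is ghost-free in every dimension $3<D\le5$.

\end{document}
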